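\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\suf}{suf}

\title{On vertex-transitive graphs of polynomial directed growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The directed growth function of a vertex-transitive directed graph counts the vertices that can be reached from a given one in at most \( r \) steps along the arcs. Polynomial growth was characterized by Trofimov in 1984 for undirected graphs, and by Grigorchuk in 1988 for directed Cayley graphs. We solve this problem for all locally finite vertex-transitive directed graphs, including those whose undirected growth is exponential. If the directed growth is polynomial, then the automorphism group acts on some quotient graph as a virtually nilpotent group with finite stabilizers, and the quotient map has bounded fibres on the set of descendants of every vertex. In particular, the degree of growth is an integer. This fails if the indegree is allowed to be infinite.
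\end{abstract}

\section{Introduction}

Let \( \Gamma \) be a vertex-transitive directed graph. We call it \emph{locally finite} if its indegree and outdegree are finite, and \emph{connected} if the underlying undirected graph is connected. Let \( B(x, r) \) be the set of endpoints of directed paths of length at most \( r \) starting at a vertex \( x \). The vertices lying in these balls are the \emph{descendants} of \( x \), and \( V(r) = |B(x, r)| \) is the \emph{directed growth function} of \( \Gamma \). We write \( V(r) \asymp r^d \) if \( V(r)/r^d \) stays between two positive constants for \( r \geq 1 \).

For undirected Cayley graphs, polynomial growth is described by Gromov's theorem~\cite{gromov}. We will use it in the form given by van den Dries and Wilkie~\cite{vdDW}, together with the growth estimate of Bass and Guivarc'h~\cite{bass, guiv}.

\begin{proposition}\label{gromov}
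Let \( \beta(r) \) be the size of the ball of radius \( r \) in an undirected Cayley graph of a finitely generated group \( Q \). If for some \( D \) we have \( \beta(r) \leq r^D \) for infinitely many \( r \), then \( Q \) is virtually nilpotent. If \( Q \) is virtually nilpotent, then \( \beta(r) \asymp r^d \) for an integer \( d = d(Q) \).
\end{proposition}

This theorem has two classical extensions. Trofimov~\cite{trofimov} replaced Cayley graphs by vertex-transitive graphs. He showed that a connected locally finite undirected vertex-transitive graph of polynomial growth has an invariant partition into finite blocks, on which the automorphism group acts as a virtually nilpotent group with finite stabilizers. See also Losert's version for locally compact groups~\cite{losert}. Grigorchuk~\cite{grig} removed the inverses instead: a finitely generated cancellative semigroup of polynomial growth has a virtually nilpotent group of fractions. This settles the case of directed Cayley graphs.

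These results leave the following problem.
\medskip

\noindent
\emph{Which locally finite vertex-transitive directed graphs have polynomial directed growth? Is the degree of growth always an integer?}
\medskip

In other words, one asks for a description of the homogeneous multivalued maps for which the number of images of a point grows polynomially under iteration. This property of multivalued maps was studied by Veselov~\cite{veselov} in connection with integrability.

In both classical cases the undirected growth is polynomial as well, but in general there is no such reduction. Direct every edge of the trivalent tree towards a fixed end. The resulting graph is vertex-transitive and has \( V(r) = r + 1 \), although its undirected growth is exponential. Moreover, the endpoint of a path and the steps taken no longer determine its starting point, so there is no cancellative semigroup to which one could apply~\cite{grig}. To the best of our knowledge, the problem has remained open for graphs of this kind. Our main result answers it.

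\begin{theorem}\label{main}
Let \( \Gamma \) be a connected locally finite vertex-transitive directed graph. Suppose that for some \( D \) we have \( V(r) \leq r^D \) for infinitely many \( r \). Then the vertex set has an \( \Aut(\Gamma) \)-invariant partition such that
\begin{enumerate}
\item \( \Aut(\Gamma) \) induces on the set of blocks a finitely generated virtually nilpotent group \( Q \) with finite stabilizers;
\item for some constant \( C \), every vertex has at most \( C \) descendants in each block.
\end{enumerate}
Moreover, \( V(r) \asymp r^{d(Q)} \).
\end{theorem}

Conversely, properties 1 and 2 imply polynomial directed growth, so this is a characterization. The blocks may be infinite; in the tree above they are the horospheres. The degrees of \( \Gamma \) decide whether this happens.

\begin{corollary}\label{dich}
In the setting of Theorem~\ref{main}, the indegree of \( \Gamma \) is at least its outdegree. If they are equal, then the blocks can be chosen finite, and the undirected growth is polynomial of degree \( d(Q) \). Otherwise the graph obtained by reversing all arcs has exponential directed growth.
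\end{corollary}

Theorem~\ref{main} will follow from a statement about powers of a compact set in a totally disconnected locally compact group (Theorem~\ref{mainG}). Its proof has two parts. First we construct the virtually nilpotent quotient. At a radius where the directed growth is slow, backward steps hardly change a directed ball; a radius of slow growth is used in a similar way by Skresanov~\cite{skr} to compare the two diameters of a finite vertex-transitive graph. At such radii we extract finite-dimensional representations, in the spirit of the proofs of Gromov's theorem by Kleiner and Ozawa~\cite{kleiner, ozawa}. Then we bound the number of descendants in a block. For this we construct a compact subgroup which is mapped into itself under conjugation by several prescribed elements. This step combines an argument of Milnor and Rosenblatt~\cite{milnor, rosenblatt} with induction on the nilpotency class, and it is related to the work of Willis on commuting automorphisms~\cite{willis}.

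Section~\ref{pre} translates the problem into the language of groups and treats discrete quotients. Sections~\ref{quot} and~\ref{tame} contain the two parts just described, and Section~\ref{prMain} puts them together. In Section~\ref{neg} we show that finite outdegree alone is not sufficient.

\section{Preliminaries}\label{pre}

By a \emph{triple} \( (G, U, A) \) we mean a totally disconnected locally compact group \( G \), a compact open subgroup \( U \), and a compact set \( A = UAU \supseteq U \) which generates \( G \) as a group. Set \( \Omega = G/U \), let \( o \in \Omega \) be the trivial coset, and write \( G_x \) for the stabilizer of \( x \in \Omega \). Draw an arc from \( go \) to \( gao \) for all \( g \in G \) and \( a \in A \). This gives a connected locally finite graph on which \( G \) acts transitively, and
\[ B(go, r) = gA^r o, \qquad V(r) = |A^r/U|. \]
Up to loops, every connected locally finite vertex-transitive graph \( \Gamma \) arises in this way. Indeed, take \( G = \Aut(\Gamma) \) with the topology of pointwise convergence, let \( U \) be the stabilizer of a vertex \( o \), and let \( A = \{ g \in G \mid go \in B(o, 1) \} \).

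We call a triple \emph{polynomial} if for some \( D \) we have \( V(r) \leq r^D \) for infinitely many \( r \). Let \( S = \bigcup_r A^r \). The sets \( A^r \) are open and increasing, so every compact subset of \( S \) lies in one of them. Consequently, if \( (G, U, A) \) is polynomial, then so is every triple \( (G', U', A') \) with \( U' \) open in \( U \), \( A' \subseteq S \) and \( G' = \langle A' \rangle \).

We write \( f^g = g^{-1}fg \) and \( [f, g] = f^{-1}f^g \). Let \( \mu \) be the left Haar measure on \( G \) with \( \mu(U) = 1 \). The modular homomorphism \( \delta : G \to \mathbb{R}_{>0} \) satisfies
\[ \mu(W^g) = \mu(Wg) = \delta(g)\mu(W) \]
for every compact open set \( W \). An open subgroup \( N \) is \emph{locally elliptic} if every compact subset of \( N \) lies in a compact open subgroup of \( N \).

The next lemma bounds the effect of backward steps in terms of directed growth.

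\begin{lemma}\label{back}
If \( x, y \in \Omega \) are at undirected distance \( k \), then
\[ |B(x, r) \setminus B(y, r)| \leq k (V(r+1) - V(r)). \]
If the triple is polynomial, then \( G = SS^{-1} \).
\end{lemma}
\begin{proof}
If there is an arc from \( y \) to \( x \), then \( B(x, r) \subseteq B(y, r+1) \), which gives the inequality with \( k = 1 \). The two balls of radius \( r \) have the same size, so \( |B(x, r) \setminus B(y, r)| = |B(y, r) \setminus B(x, r)| \), and the direction of the arc is irrelevant. Summing along a path gives the general case.

For a polynomial triple, \( \liminf V(r+1)/V(r) = 1 \). Hence for each \( g \in G \) the balls \( B(o, r) \) and \( B(go, r) \) intersect for some \( r \), which means that \( g \in SS^{-1} \).
\end{proof}

For discrete groups this is already enough, by the averaging argument of Coulhon and Saloff-Coste~\cite{CSC}; compare~\cite{grig}.

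\begin{lemma}\label{discrete}
Let \( (G, U, A) \) be a polynomial triple, let \( M \) be an open normal subgroup of \( G \), and let \( \bar A \) be the image of \( A \) in \( Q = G/M \). Then \( Q \) is finitely generated and virtually nilpotent, and \( |\bar A^r| \asymp r^{d(Q)} \).
\end{lemma}
\begin{proof}
The set \( \bar A \) is finite and generates \( Q \). Let \( \beta \) be the corresponding undirected growth function, and set \( X = \bar A^r \). We have \( \sum_{g \in Q} |gX \cap X| = |X|^2 \). So if \( \beta(k) \geq 2|X| \), then \( |gX \cap X| \leq |X|/2 \) for some \( g \) of length at most \( k \). Lemma~\ref{back} for the triple \( (Q, 1, \bar A) \) now shows that
\begin{equation}\label{iso}
\beta(k) \geq 2|\bar A^r| \quad \text{implies} \quad |\bar A^{r+1}| \geq \Bigl(1 + \frac{1}{2k}\Bigr)|\bar A^r|.
\end{equation}

Since \( |\bar A^r| \leq |U : U \cap M| \cdot V(r) \), for some \( D \) there are infinitely many \( r \) with \( |\bar A^r| \leq r^D \). Take a large such \( r \) and \( k = \lfloor \sqrt r \rfloor \). If \( \beta(k) \geq 2r^D \), then~\eqref{iso} gives \( |\bar A^r| \geq (1 + 1/(2k))^r > r^D \), which is impossible. Thus \( \beta(k) < 2r^D \), and Proposition~\ref{gromov} shows that \( Q \) is virtually nilpotent.

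Set \( d = d(Q) \). Then \( |\bar A^r| \leq \beta(r) = O(r^d) \). If \( d \geq 1 \), we can apply~\eqref{iso} with \( k = O(|\bar A^r|^{1/d}) \). It shows that \( |\bar A^{r+1}|^{1/d} - |\bar A^r|^{1/d} \) is bounded below by a positive constant, and the lower bound follows.
\end{proof}

\section{A virtually nilpotent quotient}\label{quot}

Throughout this section \( (G, U, A) \) is a polynomial triple. Let \( E \) be the intersection of all open normal subgroups of \( G \), and set \( E_x = E \cap G_x \) for \( x \in \Omega \). The group \( G \) has arbitrarily small open subgroups, while a finite-dimensional unitary group has no small nontrivial subgroups. Therefore every continuous finite-dimensional unitary representation of \( G \) has open kernel, and so it is trivial on \( E \).

\begin{lemma}\label{orbit}
For every finite \( X \subseteq \Omega \), the group \( \langle E_x \mid x \in X \rangle \) has a finite orbit on \( \Omega \).
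\end{lemma}
\begin{proof}
Suppose that all its orbits are infinite. Write \( V_j = V(2^j) \). For a finitely supported function \( v \) on \( \Omega \), define
\[ (M_j v)(y) = \frac{1}{V_j} \sum_{x \,:\, y \in B(x, 2^j)} v(x). \]
The operator \( M_j \) commutes with the action of \( G \), and
\begin{equation}\label{norms}
\| M_j v \|_1 \leq \| v \|_1, \qquad \| M_j v \|_\infty \leq \frac{\| v \|_1}{V_j}, \qquad \| M_j v \|_2 \leq \frac{\| v \|_1}{\sqrt{V_j}}.
\end{equation}
Let \( \varphi_0 \) be the indicator function of \( o \), and let \( \varphi_j = M_j \varphi_{j-1} \). This is a probability distribution supported in \( B(o, 2^{j+1}) \). For \( x \in X \), let \( P_x \) denote averaging over the compact group \( E_x \), and set \( v^x_j = \varphi_j - P_x\varphi_j \). These functions are finitely supported, and \( v^x_j = M_j v^x_{j-1} \).

We first show that they cannot all decay quickly. Join two points of \( \Omega \) if they lie in the same orbit of some \( E_x \), \( x \in X \). All components of this graph are infinite. Hence from a point where \( \varphi_j \geq 1/V_{j+1} \) we can leave the support of \( \varphi_j \) in at most \( V_{j+1} \) steps. At one of these steps \( \varphi_j \) drops by at least \( V_{j+1}^{-2} \). As \( P_x\varphi_j \) is constant on the orbits of \( E_x \), we obtain
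\[ \max_{x \in X} \| v^x_j \|_1 \geq V_{j+1}^{-2}. \]

Since the triple is polynomial, we can now fix \( x \in X \) and a constant \( C \) such that, with \( v_j = v^x_j \), all \( v_j \) are nonzero and the number
\[ b_j = \frac{V_{j+1}V_{j+2}}{\| v_j \|_1 \| v_{j+1} \|_1} \]
is at most \( C^j \) for infinitely many \( j \). So for some constant \( L \) the set \( J \) of indices with \( b_j \leq Lb_{j-1} \) is infinite. The sequence \( V_j \) is nondecreasing and \( \| v_j \|_1 \) is nonincreasing, hence
\begin{equation}\label{good}
V_{j+2} \leq LV_j \quad \text{and} \quad \| v_{j-1} \|_1 \leq L\| v_{j+1} \|_1 \qquad \text{for } j \in J.
\end{equation}

For \( j \in J \) put
\[ u_j = \frac{\sqrt{V_j}}{\| v_{j-1} \|_1}\, v_j, \qquad \xi_j = M_{j+1}u_j. \]
By~\eqref{norms} we have \( \| u_j \|_\infty \leq V_j^{-1/2} \), \( \| u_j \|_2 \leq 1 \) and \( \| \xi_j \|_2 \leq 1 \). Let \( s = |\supp v_0| \). By~\eqref{good}, the support of \( \xi_j \) has at most \( sV_{j+2} \leq sLV_j \) points, and \( \| \xi_j \|_1 \geq \sqrt{V_j}/L \). Therefore \( \| \xi_j \|_2 \geq (sL^3)^{-1/2} \). Take the Hilbert space ultrapower of \( \ell^2(\Omega) \) along a nonprincipal ultrafilter on \( J \). The sequence \( (\xi_j) \) defines a nonzero vector \( \xi \) in it.

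We claim that the orbit \( G\xi \) is totally bounded. Choose \( r_j \) with \( 2^{j+1} \leq r_j < 2^{j+2} \) and \( V(r_j + 1) - V(r_j) \leq 2^{-j-1}V_{j+2} \), and set \( Y_j = B(o, r_j) \). Fix \( g \in G \). The function \( gu_j \) is supported in the union of the balls \( B(y, r_j) \), \( y \in g \supp v_0 \). By Lemma~\ref{back} and~\eqref{good}, only \( O(2^{-j}V_j) \) points of this union lie outside \( Y_j \), with a constant depending on \( g \). The part of \( gu_j \) outside \( Y_j \) thus has \( \ell^1 \)-norm \( O(2^{-j}\sqrt{V_j}) \), and by~\eqref{norms} its image under \( M_{j+1} \) has \( \ell^2 \)-norm \( O(2^{-j}) \). Hence \( g\xi_j \) is at distance \( O(2^{-j}) \) from the set
\[ Z_j = \{ M_{j+1}u \mid u \in \ell^2(Y_j),\ \| u \|_2 \leq 1 \}. \]
The squared Hilbert--Schmidt norm of \( M_{j+1} \) on \( \ell^2(Y_j) \) is \( |Y_j|/V_{j+1} \leq L \). So for \( \varepsilon > 0 \) at most \( L/\varepsilon^2 \) of its singular values exceed \( \varepsilon \), and \( Z_j \) can be covered by \( n \) balls of radius \( 2\varepsilon \), where \( n \) depends only on \( L \) and \( \varepsilon \). It follows that among any \( n + 1 \) vectors in \( G\xi \) two are at distance at most \( 4\varepsilon \). This proves the claim.

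Let \( \mathcal H \) be the closed linear span of \( G\xi \). The stabilizer of \( v_0 \) is open and fixes \( \xi \), so the representation of \( G \) on \( \mathcal H \) is continuous. By the claim, its image has compact closure in the strong operator topology. By the Peter--Weyl theorem, \( \mathcal H \) is a direct sum of finite-dimensional representations, so \( E \) fixes \( \xi \). On the other hand, \( P_xv_0 = 0 \). This means that \( \sum_i g_iv_0 = 0 \), where the finitely many \( g_i \) represent the left cosets of the stabilizer of \( v_0 \) in \( E_x \). Hence \( \sum_i g_i\xi = 0 \) and \( \xi = 0 \), a contradiction.
\end{proof}

To obtain an open normal subgroup, we compare the actions of normal subgroups on the neighbours of a vertex, as is done by Caprace and Monod~\cite{CM}.

\begin{proposition}\label{radical}
The group \( G \) has an open normal locally elliptic subgroup.
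\end{proposition}
\begin{proof}
Let \( F_k \) be generated by the groups \( E_x \) with \( x \) at undirected distance at most \( k \) from \( o \). It is normalized by \( U \), and it has compact closure by Lemma~\ref{orbit}. So \( F_kU \) is a compact open subgroup. The union \( F = \bigcup_k F_k \) is normal in \( G \), and \( FU \) is open and locally elliptic. Let \( N \leq FU \) be the kernel of the action of \( G \) on the set of \( F \)-orbits in \( \Omega \). It is enough to prove that \( N \) is open.

Let \( U_0 \) be the subgroup of \( U \) fixing all undirected neighbours of \( o \). As \( M \) runs over the open normal subgroups of \( G \), the compact groups \( M \cap U \) form a directed family with intersection \( E_o \). Hence one of them lies in the open set \( E_oU_0 \). For this \( M \) and any vertex \( x \), every element of \( M \cap G_x \) acts on the neighbours of \( x \) like some element of \( E_x \).

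Suppose that \( m \in M \) preserves the orbit \( Fx \). Then \( fm \in M \cap G_x \) for some \( f \in F \), since \( F \leq M \). Therefore \( m \) preserves the \( F \)-orbits of all neighbours of \( x \), and by connectivity \( m \in N \). In particular, \( M \cap U \leq N \), so \( N \) is open.
\end{proof}

\section{Invariant compact subgroups}\label{tame}

In this section \( (G, U, A) \) is a polynomial triple and \( N \) is any open normal locally elliptic subgroup of \( G \). The letter \( W \) always denotes a compact open subgroup of \( N \). We say that \( W \) is \emph{\( t \)-invariant} if \( W^t \subseteq W \); equality is not required.

For \( t \in G \), let \( N_t \) be the union of all \( t \)-invariant \( W \). Any two of them generate a third one. So if \( N_t \) is nonempty, then it is an open subgroup, and each of its compact subsets lies in a \( t \)-invariant \( W \). Clearly \( (N_t)^g = N_{t^g} \). If \( c \in W \), then \( W \) is \( t \)-invariant exactly when it is \( tc \)-invariant, which shows that
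\begin{equation}\label{coset}
N_{tc} = N_t \qquad \text{for } c \in N_t.
\end{equation}
We call \( t \) \emph{tame} if \( N_t = N \). Conjugates of tame elements are tame. Our aim is to show that the elements of \( S \) are tame when \( G/N \) is torsion-free nilpotent.

The first lemma is a version of the argument of Milnor and Rosenblatt~\cite{milnor, rosenblatt}.

\begin{lemma}\label{milnor}
Let \( t \in S \), and let \( K \) be a compact set with \( U \subseteq K \subseteq N \) and \( tK \subseteq S \). Then \( K \subseteq N_t \).
\end{lemma}
\begin{proof}
For \( n \geq 1 \) set \( W_n = \langle K^{t^i} \mid 0 \leq i < n \rangle \). If \( K^{t^n} \subseteq W_n \) for some \( n \), then \( W_n \) is \( t \)-invariant and we are done. Otherwise choose \( f_n \in K \) with \( f_n^{t^n} \notin W_n \) for every \( n \), and consider the \( 2^n \) products
\[ (te_n) \cdots (te_1)\, t = t^{n+1} e_n^{t^n} \cdots e_1^{t}, \qquad e_i \in \{ 1, f_i \}. \]
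They lie in distinct left cosets of \( U \). Indeed, if two of the cosets coincided and \( i \) was the largest index at which the choices differ, we would get \( f_i^{t^i} \in W_i \). Since \( tK \subseteq A^k \) for some \( k \), we obtain \( V(k(n+1)) \geq 2^n \) for all \( n \). This is impossible in a polynomial triple.
\end{proof}

\begin{lemma}\label{index}
If \( N_t \) contains an open normal subgroup \( M \) of \( G \), then \( t \) is tame.
\end{lemma}
\begin{proof}
By Lemma~\ref{discrete}, \( N/M \) is a locally finite subgroup of a finitely generated virtually nilpotent group, so it is finite. Let \( F \) be a set of coset representatives for \( M \) in \( N \). Then \( F^t \subseteq FW \) for some \( t \)-invariant \( W \). The compact open subgroup \( \langle F, W \rangle \) is \( t \)-invariant, so \( N_t \supseteq FM = N \).
\end{proof}

Let \( H \) be a normal subgroup of \( G \) containing \( N \). We call \( H \) \emph{neutral} if there is a finite set \( T \) with \( H = \langle T \rangle N \) such that every compact subset of \( N \) lies in some \( W \) normalized by \( T \). For example, \( N \) is neutral with \( T = \varnothing \). We will often use the fact that any finite subset of \( H \) lies in \( \langle T, K \rangle \) once the compact set \( K \subseteq N \) is large enough.

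\begin{lemma}\label{common}
Let \( H \) be neutral, with \( T \) as above. Let \( g_1, \dots, g_m \) be tame elements which commute with each other modulo \( H \). Then every compact set \( K \subseteq N \) lies in some \( W \) which is normalized by \( T \) and is \( g_i \)-invariant for all \( i \).
\end{lemma}
\begin{proof}
Enlarge \( K \) so that \( P = \langle T, K \rangle \) contains all \( T^{g_i} \) and all \( [g_i, g_j] \), and so that \( T \subseteq \langle T^{g_i}, K \rangle \) for all \( i \). A subgroup which contains \( K \) and is normalized by \( T \) is normalized by \( P \).

We treat the elements \( g_i \) one at a time. Suppose that \( W \supseteq K \) is normalized by \( T \) and is invariant under \( g_1, \dots, g_{i-1} \). Put \( g = g_i \) and define
\[ W_0 = W, \qquad W_n = \langle W, W_{n-1}^g \rangle. \]
Since \( g \) is tame, this increasing chain of open subgroups lies in a compact group. So it stabilizes, and its last term is \( g \)-invariant. It remains to check by induction that each \( W_n \) keeps the properties of \( W \).

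The set \( T^g \) normalizes \( W_{n-1}^g \), and it normalizes \( W \) because \( T^g \subseteq P \). Thus \( W_n \) is normalized by \( \langle T^g, K \rangle \), hence by \( T \), and hence by \( P \). If \( h = g_j \) with \( j < i \), then \( gh = hgc \) with \( c \in P \), so
\[ W_{n-1}^{gh} = W_{n-1}^{hgc} \subseteq W_{n-1}^{gc} \subseteq W_n^c = W_n. \]
Together with \( W^h \subseteq W \), this shows that \( W_n \) is \( h \)-invariant.
\end{proof}

The case \( m = 1 \) shows that if \( g \) is tame and \( H \) is neutral, then every element of \( gH \) is tame. The next lemma allows us to pass to a limiting direction.

\begin{lemma}\label{limit}
Let \( H \) be neutral, and let \( t, z \in G \) commute modulo \( H \). If \( tz^i \) is tame for every \( i \geq 0 \), then \( z \) is tame.
\end{lemma}
\begin{proof}
As \( t \) is tame, \( n = 1/\delta(t) \) is a positive integer. The elements \( z^it \) are conjugate to \( tz^i \), so they are tame. Given a compact set \( K \subseteq N \), Lemma~\ref{common} provides \( W \supseteq K \) with \( W^{z^it} \subseteq W \) for \( 0 \leq i \leq n \). The groups \( W_k = \langle W^{z^i} \mid 0 \leq i \leq k \rangle \) satisfy
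\[ W = W_0 \leq W_1 \leq \dots \leq W_n \leq tWt^{-1}. \]
Since \( |tWt^{-1} : W| = n < 2^n \), we have \( W_k = W_{k+1} \) for some \( k \). Then \( W_k \) is \( z \)-invariant and contains \( K \).
\end{proof}

\begin{proposition}\label{allTame}
If \( G/N \) is torsion-free nilpotent, then \( [G, G]N \) is neutral and every element of \( S \) is tame.
\end{proposition}
\begin{proof}
Note that \( U \leq N \), as \( G/N \) is discrete and torsion-free. We use induction on the nilpotency class \( c \) of \( G/N \). Write \( A = a_1U \cup \dots \cup a_mU \), and set \( p_i = a_1 \cdots a_i \) and \( t_0 = p_m \). The elements \( p_i \) together with \( U \) generate \( G \).

We first prove that every \( t \in t_0S \) is tame. For each \( i \) we can write \( t = p_iq_i \) with \( q_i \in S \), so \( t^{p_i} = q_ip_i \in S \).

Suppose that \( c \leq 1 \). Then the elements \( c_i = [t, p_i] \) lie in \( N \), and \( tc_i \in S \). By Lemma~\ref{milnor}, \( N_t \) contains \( U \) and all \( c_i \). By~\eqref{coset} we have \( (N_t)^{p_i} = N_{tc_i} = N_t \). Thus \( N_t \) is an open normal subgroup of \( G \), and \( t \) is tame by Lemma~\ref{index}.

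Now let \( c \geq 2 \). The subgroup \( R = \langle t \rangle [G, G]N \) is normal in \( G \), and \( R/N \) has class less than \( c \). Let \( R_0 \) be the group generated by \( S \cap R \); it contains \( U \) and \( t \). For \( s \in S \cap R \), the elements \( q_ip_i \), \( q_isp_i \) and \( p_isq_i \) lie in \( S \cap R \), and
\[ p_i^{-1}sp_i = (q_ip_i)^{-1}(q_isp_i), \qquad p_isp_i^{-1} = (p_isq_i)\,t^{-1}. \]
Hence \( R_0 \) is normal in \( G \). Any \( f \in N \cap R_0 \) lies in \( G' = \langle A' \rangle \) for some compact set \( A' = UA'U \subseteq S \cap R \) containing \( U \) and \( t \). The induction hypothesis applies to the polynomial triple \( (G', U, A') \) with the subgroup \( N \cap G' \), and it gives \( f \in N_t \). So \( N \cap R_0 \subseteq N_t \), and again \( t \) is tame by Lemma~\ref{index}.

Next, let \( H_k/N \) be the \( k \)-th term of the lower central series of \( G/N \), with \( H_1 = G \). We show by descending induction that \( H_k \) is neutral for \( k \geq 2 \). For large \( k \) we have \( H_k = N \). Suppose that \( H_{k+1} \) is neutral. Let \( t \in t_0S \), \( x \in H_{k-1} \) and \( z = [t, x] \). Then \( z \) is central modulo \( H_{k+1} \), and
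\[ tz^i \in t^{x^i}H_{k+1} \qquad \text{for all } i \in \mathbb{Z}. \]
Thus all \( tz^i \) are tame, and by Lemma~\ref{limit} both \( z \) and \( z^{-1} \) are tame. In particular \( \delta(z) = 1 \), so every \( z \)-invariant \( W \) is normalized by \( z \). Since \( t_0S \) generates \( G \), finitely many such commutators generate \( H_k \) modulo \( H_{k+1} \). Applying Lemma~\ref{common} to them, we see that \( H_k \) is neutral.

In particular, \( H_2 = [G, G]N \) is neutral. Finally, if \( s \in S \), then \( t_0s^i \) is tame for all \( i \geq 0 \), so \( s \) is tame by Lemma~\ref{limit}.
\end{proof}

\section{Proof of the main result}\label{prMain}

We can now prove the general statement announced in the introduction.

\begin{theorem}\label{mainG}
Let \( (G, U, A) \) be a polynomial triple. Then \( G \) has an open normal locally elliptic subgroup \( N \) such that \( G/N \) is finitely generated and virtually nilpotent, and the intersections of \( So \) with the \( N \)-orbits on \( \Omega \) have bounded size. Moreover, \( \mu(A^r) \asymp r^{d(G/N)} \).
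\end{theorem}
\begin{proof}
Take \( N \) from Proposition~\ref{radical}. By Lemma~\ref{discrete}, \( G/N \) is finitely generated and virtually nilpotent. So \( G \) has a normal subgroup \( G_1 \geq N \) of finite index \( m \) such that \( G_1/N \) is torsion-free nilpotent.

By Lemma~\ref{back}, every \( g \in G_1 \) has the form \( yz^{-1} = (yz^{m-1})(z^m)^{-1} \) with \( y, z \in S \). Hence \( S \cap G_1 \) generates \( G_1 \). As \( G_1 \) is compactly generated, any given element of \( S \cap G_1 \) belongs to \( A_1 \) for some polynomial triple \( (G_1, U \cap G_1, A_1) \) with \( A_1 \subseteq S \cap G_1 \). By Proposition~\ref{allTame}, all elements of \( S \cap G_1 \) are tame and \( H = [G_1, G_1]N \) is neutral. Fix a corresponding finite set \( T \).

Choose a finite set \( A_0 \) with \( A = A_0U \). Then \( A^r = A_0^rU \), so every descendant of \( o \) has the form \( wo \) for a word \( w \) in \( A_0 \). Let \( L \) be the set of values of words of length at most \( m \), and put
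\[ F = \{ pcp^{-1} \mid p \in L,\ c \in L \cap G_1 \}. \]
This is a finite set of tame elements of \( G_1 \). Let \( F^* \) be the monoid it generates. A word of length greater than \( m \) has two distinct prefixes \( p \) and \( pc \) of length at most \( m \) in the same coset of \( G_1 \), and \( pcw' = (pcp^{-1})(pw') \). By induction on the length we obtain
\begin{equation}\label{cone}
So \subseteq F^*Lo.
\end{equation}

We claim that there is a compact open subgroup \( W \leq N \) such that
\begin{equation}\label{fibre}
g, g' \in F^* \text{ and } gN = g'N \quad \text{imply} \quad gW = g'W.
\end{equation}
The image of \( F^* \) in \( G_1/H \) is a finitely generated commutative monoid. By R\'edei's theorem~\cite{redei} such a monoid is finitely presented, so it is defined by finitely many relations \( u_j = v_j \) between words in \( F \). The nilpotent group \( H/N \) is finitely presented on the generators \( T \). Choose a compact set \( K \subseteq N \) which contains the values in \( G \) of the relators of \( H/N \), and is so large that \( \langle T, K \rangle \) contains all \( u_j^{-1}v_j \) and all \( T^f \), \( f \in F \). By Lemma~\ref{common}, some \( W \supseteq K \) is normalized by \( T \) and is \( f \)-invariant for all \( f \in F \).

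Set \( P = \langle T \rangle W \). Then \( P^y \subseteq P \) for all \( y \in F^* \). The images of \( T \) generate \( P/W \) and satisfy the relations of \( H/N \). Hence the natural map \( P/W \to H/N \) is an isomorphism, that is, \( P \cap N = W \). Now let \( g, g' \) be as in~\eqref{fibre}. They are connected by a sequence of substitutions \( xu_jy \leftrightarrow xv_jy \) with \( x, y \in F^* \), and
\[ (xu_jy)^{-1}(xv_jy) = (u_j^{-1}v_j)^y \in P. \]
Thus \( g^{-1}g' \in P \cap N = W \), which proves~\eqref{fibre}.

Fix an orbit \( Nho \), \( h \in G \), and an element \( p \in L \). If \( g \in F^* \) and \( gpo \in Nho \), then \( g \in NhUp^{-1} \), which leaves at most \( |U : U \cap N| \) possibilities for \( gN \). By~\eqref{fibre}, each of them gives at most \( |Wpo| \) points \( gpo \). By~\eqref{cone},
\[ |So \cap Nho| \leq |U : U \cap N| \sum_{p \in L} |Wpo|, \]
and the right-hand side does not depend on \( h \).

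Finally, let \( \bar A \) be the image of \( A \) in \( G/N \). The ball \( B(o, r) \) meets exactly \( |\bar A^r|/|U : U \cap N| \) orbits of \( N \). Hence \( \mu(A^r) = V(r) \) is within constant factors of \( |\bar A^r| \), and Lemma~\ref{discrete} completes the proof.
\end{proof}

To deduce Theorem~\ref{main}, apply this result to the triple of \( \Gamma \), and take the orbits of \( N \) as blocks. The stabilizer of the block \( No \) in \( G/N \) is the finite group \( UN/N \). So the induced group \( Q \) has finite stabilizers and is a quotient of \( G/N \) by a finite subgroup. In particular, \( d(Q) = d(G/N) \). Property~2 holds for \( o \), and hence for every vertex by transitivity.

\begin{proof}[Proof of Corollary~\ref{dich}]
For \( a \in A \) we have \( \delta(a)^r = \mu(Ua^r) \leq V(r) \), so \( \delta(a) \leq 1 \). The set \( A \) has measure \( |A/U| \), and it is a union of \( |A^{-1}/U| \) cosets \( Ua \) of measure \( \delta(a) \). Hence the outdegree is at most the indegree, with equality exactly when \( \delta \) is trivial. If \( \delta(a) < 1 \) for some \( a \in A \), then \( |A^{-r}/U| \geq \delta(a)^{-r} \) grows exponentially.

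Suppose that \( \delta \) is trivial. The group \( G_1 \) from the previous proof is generated by \( U \cap N \) and finitely many tame elements. By Lemma~\ref{common}, some \( W \supseteq U \cap N \) is invariant under these elements, and it is normalized by them because \( \delta = 1 \). So \( W \) is normal in \( G_1 \). By Lemma~\ref{discrete}, the locally finite group \( N/W \) is finite. Thus \( N \) is compact, and the blocks are finite. The assertion about undirected growth follows from Proposition~\ref{gromov}.
\end{proof}

\section{Negative results}\label{neg}

The function \( V(r) \) is defined as soon as the outdegree is finite, so one may ask whether the indegree matters in Theorem~\ref{main}. It does.

\begin{proposition}\label{example}
There exists a connected vertex-transitive directed graph of outdegree \( 3 \) with \( V(r) \asymp r^{7/2} \).
\end{proposition}
\begin{proof}
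We first construct a left cancellative monoid with this growth. Let \( \mathcal L \) be the set of all factors of the words \( a^iba^{k^2}ba^j \), where \( i, j, k \geq 0 \). The number of words of length \( n \) in \( \mathcal L \) is of order \( n^{3/2} \). For a word \( x \) in the letters \( a, b, c \), let \( \suf(x) \) be its longest suffix lying in \( \mathcal L \). Call two words equivalent if they have the same length and the same value of \( \suf \).

We have \( \suf(xy) = \suf(y) \) if \( y \notin \mathcal L \), and \( \suf(xy) = \suf(\suf(x)y) \) otherwise. Also, a word of \( \mathcal L \) is equivalent only to itself. So this equivalence is a congruence, and we let \( M \) be the quotient monoid. The word \( \suf(y) \) is the longest suffix of \( \suf(xy) \) of length at most \( |y| \), hence \( M \) is left cancellative. The classes of length \( n \) are represented by the words \( c^{n - |u|}u \) with \( u \in \mathcal L \) and \( |u| \leq n \). Therefore the number of elements of length at most \( r \) is of order \( r^{7/2} \).

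We make this example homogeneous by the usual amalgamation method of Fra\"iss\'e. Call a right \( M \)-set \emph{admissible} if the map \( m \mapsto ym \) is injective for each of its points \( y \). The monoid \( M \) is admissible, and so is the union of two admissible \( M \)-sets glued along a common \( M \)-subset. Starting from \( M \), a countable sequence of such gluings produces a countable admissible \( M \)-set \( Y \) with the following property. For any finitely generated \( M \)-subsets \( Z \subseteq Z' \) of \( Y \), every embedding \( Z \to Y \) extends to an embedding \( Z' \to Y \). Indeed, each such requirement is met by attaching a copy of \( Z' \) along the image of \( Z \), and only countably many requirements appear at each stage.

By a back-and-forth argument, for any \( x, y \in Y \) the isomorphism \( xM \to yM \) sending \( x \) to \( y \) extends to an automorphism of \( Y \). So the graph with arcs from each \( y \) to \( ya \), \( yb \) and \( yc \) is vertex-transitive, and its directed growth function is that of \( M \). Any connected component of this graph is as required.
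\end{proof}

The proof of Lemma~\ref{orbit} is not effective. It would be interesting to find a finitary form of Theorem~\ref{main}, in which the bound \( V(r) \leq r^D \) is assumed at a single radius that is large in terms of \( D \) and the degrees of the graph.

\end{document}
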